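# Compiling neural networks into thermodynamic computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a thermodynamic computer made of identical quartic units, joined by reciprocal bilinear couplings and held at one temperature, can reproduce a feedforward neural network of any depth, in a single run and at a prescribed observation time. The couplings are calculated from the network's weights, with no training trajectories. For activation functions such as the hyperbolic tangent, precision $\epsilon$ costs heat of order $k_{\rm B}T/\epsilon^2$, up to logarithms and a prefactor polynomial in the size and gain of the network. The exponent 2 is independent of depth, and we show that it is optimal among computers whose answer is also correct in equilibrium. The accuracy gap observed between trained thermodynamic computers and neural networks can therefore be closed without changing the type of hardware.

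## I. Introduction

A thermodynamic computer encodes a calculation in the potential energy of a fluctuating physical system and obtains the answer by letting the system relax [1]. Quadratic potentials suffice for linear algebra [2,3]. For nonlinear tasks, Whitelam and Casert proposed networks of quartic units with bilinear couplings, read at a fixed time, and argued from the nonlinearity of a single unit that such networks are universal approximators [4].

The difficulty is to find the couplings. Whitelam [5] found them by gradient descent on the Onsager-Machlup action, using a neural network as a teacher. The resulting computer classified 92.0% of MNIST digits correctly, against 97.3% for its teacher. Wang and Deng [6] reached 96.6% by backpropagating through the dynamics. Both results are numerical. They leave open whether this hardware can match an arbitrary network, and how the cost of doing so grows with depth and precision.

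One obstacle is reciprocity: a layer that drives the next layer is also driven by it. A known remedy is to give each layer a much smaller energy scale than its predecessor [7]. Scellier and Mishra used this idea to prove universality for noiseless resistor networks with diodes and amplifiers [8]. Their guarantee for $L$ layers at precision $\epsilon$ calls for conductances that span a factor of order $\epsilon^{-(L-1)}$. A second remedy is an energy that vanishes exactly on the feedforward state, as in lifted networks [9,10]. Tkachenko [11] analyzed the thermodynamics of such an energy. Its interactions, however, are nonlinear many-body terms that already contain the activation function, and the hardware of Refs. [4–6] does not provide them.

Here we show that the second remedy can be carried out with quartic units and bilinear couplings alone. We give a procedure that converts a trained network into such a computer, and we bound the error, the number of units and the heat. The bounds hold at finite temperature and finite time, starting from the zero state used in Ref. [5]. To our knowledge this is the first proof of universality for this hardware. A universality theorem was recently proved for a different class of devices, which compute with nonequilibrium steady-state currents [12]. The computer considered here has one bath and static, conservative forces.

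## II. Compiling a neural network into a thermodynamic computer

We use the model of Ref. [5]. It has $M$ real units that obey

$$
dx_p=-\partial_pV\,dt+\sqrt2\,dB_p,\qquad x(0)=0, \tag{1}
$$

where the $B_p$ are independent standard Brownian motions and

$$
V(x)=\sum_p\Big(\frac\nu2x_p^2+\frac14x_p^4\Big)-\sum_ph_p(u)x_p+\sum_{p<q}J_{pq}x_px_q. \tag{2}
$$

The fields $h_p$ are affine functions of the input $u$. These functions and the couplings $J_{pq}$ are the only adjustable parameters.

For an on-site potential $J_2x^2+J_4x^4$ and mobility $\mu$, our units of energy, length and time are $k_{\rm B}T$, $(k_{\rm B}T/4J_4)^{1/4}$ and $(2\mu\sqrt{J_4k_{\rm B}T})^{-1}$. Then $\nu=J_2/\sqrt{J_4k_{\rm B}T}$, and the computer of Ref. [5] has $\nu=1$. The heat released up to the observation time $t_{\rm f}$ is $Q=V(0)-V(x(t_{\rm f}))$.

The network to be reproduced has $N$ neurons, whose activations $A(u)$ satisfy

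$$
A=\sigma\big(WA+c(u)\big). \tag{3}
$$

Here $W$ is strictly lower triangular, $c$ is affine, and $\sigma$ acts componentwise. We assume that $0\le\sigma'\le1$ on the real axis, and that $\sigma$ is analytic with bounded derivative in a strip around it. The tanh, logistic, softplus and identity functions all qualify. Different neurons may use different functions from a fixed finite list.

Let $b$ bound the operator norm $\|W\|$, and call an input *admissible* if all $|c_n(u)|\le b$. Define the *gain*

$$
G=\sup_D\big\|(1-DW)^{-1}\big\|, \tag{4}
$$

where $D$ runs over diagonal matrices with entries in $[0,1]$. A network with $L$ layers has $G\le\sum_{k<L}\|W\|^k$, so $G\le L$ if $\|W\|\le1$. For precision $\epsilon$ and failure probability $\delta$, both in $(0,1/2)$, we define the size of the problem as

$$
S=S_0+N+b+G+t_{\rm f}+t_{\rm f}^{-1}+\ln\frac1{\epsilon\delta}. \tag{5}
$$

**Theorem 1.** *There are constants $S_0$ and $C$, depending only on the activation functions, with the following property. For every network (3), every $t_{\rm f}>0$ and every $1\le\nu\le1/\epsilon$, there is a computer (1)–(2) with*

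$$
M\le S^C(\nu\epsilon)^{-2/3}
$$

*units and a fixed linear readout $y(x)$ such that, for every admissible input:*

*(a) $|y(x(t_{\rm f}))-A(u)|\le\epsilon$ with probability at least $1-\delta$;*

*(b) $Q\le S^C\epsilon^{-2}$ on every trajectory.*

Vector norms are Euclidean. The case $\nu=1$ is exactly the hardware of Ref. [5]. If the units can be made stiffer, with $\nu=1/\epsilon$, their number grows only polylogarithmically in $1/\epsilon$.

The construction has four steps. We write an energy whose only stationary point is the state $A$. We generate its nonlinear terms using banks of auxiliary quartic variables, in the spirit of the gadgets used for universal spin models [13]. We show that the resulting system relaxes from zero to $A$, even when perturbed. Finally, we represent each variable by a group of identical physical units, which removes the need for self-couplings and averages the noise. This proves (a). Part (b) is proved in Sec. IV.

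Throughout, $C$ denotes a constant and $P$ a fixed power of $S$. Both may change from one occurrence to the next. We choose five parameters in the order $Y,H,\Gamma,Z,\Lambda$, each bounded by a power of $S$, and no $P$ depends on $\Lambda$. We choose $S_0$ last. Since $1/\epsilon\le e^S$, we may assume that $Pe^{-S^2}$ is smaller than any fixed power of $\epsilon/S$.

### A. An energy function for the network

Let $\psi(a)=a+\sigma(a)$, let $\Psi$ be an antiderivative of $\psi$, and let $\Psi^*$ be its Legendre transform. Introduce one variable $y_n$ per neuron, write $a=Wy+c(u)$, and define

$$
E(y)=\sum_n\big[\Psi(a_n)+\Psi^*(a_n+y_n)-a_n(a_n+y_n)\big]. \tag{6}
$$

This is a variant of the Fenchel-Young energies of Refs. [9,10]. We build it from $\psi$ rather than $\sigma$ so that both nonlinear terms are regular on the whole real line.

**Lemma 1.** *For all $y$,*

$$
\frac{|y-A|^2}{8G^2}\le E(y)\le G^2|\nabla E(y)|^2. \tag{7}
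$$

*Proof.* Put $r_n=\psi^{-1}(a_n+y_n)-a_n$. Then

$$
y-\sigma(a)=\psi(a+r)-\psi(a)=(1+D)r,
$$

where $D$ is a diagonal matrix of secant slopes of $\sigma$. The $n$th term of (6) equals $\Psi(a_n)-\Psi(a_n+r_n)+r_n\psi(a_n+r_n)$. Since $1\le\Psi''\le2$, we have $|r|^2/2\le E\le|r|^2$.

The partial derivatives of that term with respect to $y_n$ and $a_n$ are $r_n$ and $-D_{nn}r_n$. Hence $\nabla E=(1-DW)^{\mathsf T}r$ and $|r|\le G|\nabla E|$, which gives the second inequality.

For the first, $\sigma(a)-A=D'W(y-A)$ for another matrix $D'$ of secant slopes. Thus $(1-D'W)(y-A)=(1+D)r$, and $|y-A|\le2G|r|$. ∎

The second inequality is Polyak's condition [14], which gives exponential relaxation without convexity.

The proof also gives $E\le|y-\sigma(a)|^2$. So there is an $E_1\le P$ such that $E\le E_1$ whenever $|y|\le1$ and $u$ is admissible. Set $Y=1+2G\sqrt{8(E_1+3)}$. Applying (7) at $0$ and at $y$ shows that

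$$
E(y)\le E_1+3\quad\Longrightarrow\quad|y|\le Y-1. \tag{8}
$$

We also need the analyticity of $\psi^{-1}=(\Psi^*)'$. By Cauchy's estimate for $\sigma''$, there is a constant $d>0$ such that $\operatorname{Re}\psi'\ge1/2$ for $|\operatorname{Im}a|\le4d$. On that strip $|\psi(a)-\psi(a')|\ge|a-a'|/2$, and its two edges map to curves with $\pm\operatorname{Im}\psi\ge2d$. So $\psi$ and $\psi^{-1}$ are both analytic, with at most linear growth, for $|\operatorname{Im}a|<2d$.

### B. Building functions from quartic units

Let $U(z)=z^2/2+z^4/4$. A variable with energy $U(z)-za$ comes to rest at $z=\phi(a)$, where

$$
\phi(a)=\frac2{\sqrt3}\sinh\Big(\frac13\operatorname{arsinh}\frac a\omega\Big),\qquad\omega=\frac2{\sqrt{27}}\approx0.385.
$$

This function is odd, and $0<\phi'\le1$ on the real axis. It is analytic off the cuts $\pm i[\omega,\infty)$. In horizontal strips, $\phi^{(j)}(a)=O(|a|^{1/3-j})$ at large $|a|$.

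Eliminating $z$ leaves the energy $-U^*(a)$, which is always concave. A bank of such variables therefore supplies translates of $\phi$ with weights of one sign only. The next lemma shows that this is enough, up to a linear term. In this subsection, $\|f\|$ is the maximum of $|f|$ on the rectangle $\mathcal R=\{|\operatorname{Re}a|\le2H,\ |\operatorname{Im}a|\le1\}$.

**Lemma 2.** *Let $H$ be a sufficiently large integer. Let $f$ be analytic near $\mathcal R$ and real on the real axis, with $\|f\|\le1$. There are weights $w_k\in[\frac12,\frac32]$ and a number $0<\kappa\le3H^6$ such that*

$$
\Big|f(a)-\kappa a+\sum_{|k|\le H^6}w_k\,\phi(a-k/H)\Big|\le e^{-H}\qquad\text{for }-H\le a\le H. \tag{9}
$$

*Proof.* We use the following form of the trapezoidal rule (Ref. [15], Theorem 5.1). Suppose $F$ is analytic for $|\operatorname{Im}t|<1/3$ and tends uniformly to zero at infinity there. If the integral of $|F|$ along each horizontal line in the strip is at most $\mathcal M$, then

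$$
\Big|\frac1H\sum_{k\in\mathbb Z}F(k/H)-\int F\Big|\le\frac{2\mathcal M}{e^{2\pi H/3}-1}. \tag{10}
$$

*Step 1: deconvolve one kernel.* Let $\chi(a)=-e^{-(a+i)^2}/(a+i)$. Shifting contours shows that its Fourier transform $\hat\chi(p)$, and the first two derivatives of $\hat\chi$, are $O(e^{-0.9|p|})$. The transform of $\phi'\in L^2$ is an Airy integral [16],

$$
\widehat{\phi'}(p)=\int e^{-ip(z+z^3)}dz=\tfrac23K_{1/3}(\omega|p|)>0.
$$

Define $\rho_0$ by $\hat\rho_0=ip\,\hat\chi/\widehat{\phi'}$. The expansions of the Bessel function $K_{1/3}$ show that $\hat\rho_0$ is continuously differentiable, with $\hat\rho_0(0)=0$ and $\hat\rho_0''=O(|p|^{-2/3})$ near zero. At infinity, $\hat\rho_0$ and its first two derivatives are $O(e^{-|p|/2})$, because $0.9-\omega>1/2$. Two integrations by parts then show that $\rho_0$ is analytic for $|\operatorname{Im}t|\le1/3$, with $|\rho_0(t)|\le C/(1+|t|^2)$ there.

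By construction $\phi'*\rho_0=\chi'$. Also $\int\rho_0=0$ and $|\phi(a-t)-\phi(a)|\le C|t|^{1/3}$, so dominated convergence gives $(\phi*\rho_0)(a)\to0$ as $a\to\infty$. Hence $\phi*\rho_0=\chi$.

*Step 2: represent $f$ with small signed weights.* Apply Cauchy's formula on $\partial\mathcal R$ to $f(v)e^{-(v-a)^2}$. For real $|a|\le H$ the vertical sides contribute $O(e^{-H^2})\|f\|$. The horizontal sides contribute

$$
\frac1\pi\operatorname{Im}\int_{-2H}^{2H}f(v-i)\chi(a-v)\,dv=(\phi*\rho)(a),
$$

where

$$
\rho(t)=\frac1\pi\operatorname{Im}\int_{-2H}^{2H}f(v-i)\rho_0(t-v)\,dv.
$$

The function $\rho$ extends analytically to $|\operatorname{Im}t|\le1/3$. There it is bounded by $C\|f\|$, and by $CH\|f\|/|t|^2$ when $|t|\ge4H$. Equation (10), with $\mathcal M=CH^{4/3}\|f\|$, gives

$$
f(a)=\frac1H\sum_{k\in\mathbb Z}\rho(k/H)\phi(a-k/H)+O(e^{-2H})\|f\|.
$$

The terms with $|k|>H^6$ sum to a function $f_1$ that is analytic near $\mathcal R$ and real on the real axis. Its norm satisfies

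$$
\|f_1\|\le CH\|f\|\int_{H^5}^\infty t^{-5/3}dt\le\tfrac12\|f\|.
$$

Repeat the argument with $f_1$, and so on. Summing the geometric series gives, on $[-H,H]$,

$$
f(a)=\sum_{|k|\le H^6}v_k\phi(a-k/H)+O(e^{-2H})\|f\|,\qquad|v_k|\le\frac{C\|f\|}H. \tag{11}
$$

*Step 3: make the weights positive.* Let $\Sigma(a)=\sum_{|k|\le H^6}\phi(a-k/H)$ and $\kappa=\Sigma'(0)$. Since $\int\phi''=0$, Eq. (10) gives $\sum_{k\in\mathbb Z}\phi''(a-k/H)=O(He^{-2\pi H/3})$ for real $a$. The terms of this sum with $|k|>H^6$ form a function analytic near $\mathcal R$, with norm $O(H^{-7/3})$. Integrating twice from $0$, we obtain on $[-H,H]$

$$
\Sigma(a)=\kappa a+\Sigma_1(a)+O(e^{-2H}),
$$

where $\Sigma_1$ is analytic near $\mathcal R$ and $\|\Sigma_1\|=O(H^{-1/3})$. Apply (11) to $f+\Sigma_1$ and put $w_k=1-v_k$. This gives (9). ∎

### C. Relaxation from the zero state

Let $\Gamma$ be the fourth power of a large integer, and put $m=\Gamma^{3/4}$. The banks will have strength $\Gamma$, and the variables $y_n$ will have friction $m$. Rewrite (6) as

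$$
E=\frac m4\sum_ny_n^4-\sum_na_n(a_n+y_n)+\sum_{j=1}^{3N}F_j(\alpha_j).
$$

Each neuron contributes three terms to the last sum:

| $F_j(\alpha)$ | $\alpha_j$ |
|---|---|
| $\Psi(d\alpha)$ | $a_n/d$ |
| $\Psi^*(d\alpha)$ | $(a_n+y_n)/d$ |
| $-m(d\alpha)^4/4$ | $y_n/d$ |

Choose an integer $H$ with $S^2\le H\le P$ such that $|\alpha_j|\le H$ whenever $|y|\le Y$ and $u$ is admissible. On $\mathcal R$ we have $|F_j'|\le CmH^3$. Lemma 2 therefore applies to $F_j'/\Gamma$ once $\Gamma^{1/4}\ge CH^3$, and it supplies weights $w_{jk}$. Define

$$
\mathcal V=\frac m4\sum_ny_n^4-\sum_na_n(a_n+y_n)+\Gamma\sum_j\Big\{\frac\kappa2\alpha_j^2+\sum_kw_{jk}\big[U(z_{jk})-z_{jk}(\alpha_j-k/H)\big]\Big\}+\text{const}. \tag{12}
$$

Collect the variables $y_n$ and $(\Gamma w_{jk})^{1/4}z_{jk}$ into a vector $\zeta$. Put $m_i=m$ for the former and $m_i=1$ for the latter. Then

$$
\mathcal V(\zeta)=\mathcal V(0)+\frac14\sum_im_i\zeta_i^4+\frac12\zeta^{\mathsf T}K\zeta-\beta(u)\cdot\zeta. \tag{13}
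$$

The matrix $K$ is symmetric and independent of $u$, and $\beta$ is affine in $u$. The dimension of $\zeta$ and the entries of $K$ and $\beta$ are all bounded by $P$.

Let $\tilde E(y)=\min_z\mathcal V$, and fix the constant in (12) by requiring $\tilde E(A)=0$. By (9), on the ball $|y|\le Y$,

$$
|\tilde E-E|\le\eta,\qquad|\nabla\tilde E-\nabla E|\le\eta,\qquad\eta=Pe^{-S^2}.
$$

Let $\zeta^*$ be the point with $y=A$ and with $z$ at its minimizing value, so that $\mathcal V(\zeta^*)=0$.

To measure how far the banks are from rest, put

$$
e_{jk}=z_{jk}-\phi(\alpha_j-k/H),\qquad g_{jk}=U'(z_{jk})-(\alpha_j-k/H),\qquad\mathcal D=\mathcal V-\tilde E.
$$

Because $U''\ge1$, we have $e_{jk}g_{jk}\ge e_{jk}^2$ and $\Gamma|e|^2/4\le\mathcal D\le\Gamma|g|^2$. The bank components of $\nabla\mathcal V$ are $(\Gamma w_{jk})^{3/4}g_{jk}$, so $|e|\le|g|\le|\nabla\mathcal V|$. The other components are

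$$
\nabla_y\mathcal V=\nabla\tilde E-\Gamma\sum_{jk}w_{jk}e_{jk}\nabla\alpha_j, \tag{14}
$$

so $|\nabla E|\le P|\nabla\mathcal V|+\eta$. Combining these facts with Lemma 1 gives, for $|y|\le Y$ and all $z$,

$$
\frac{|\zeta-\zeta^*|^2}P\le E+\mathcal D\le\mathcal V+\eta\le P\big(|\nabla\mathcal V|^2+\eta\big). \tag{15}
$$

The banks start far from rest, and the energy they release could push $y$ out of the ball where (15) holds. The friction $m$ prevents this.

**Lemma 3.** *The parameters $\Gamma$ and $Z$ can be chosen so that the following holds. Suppose $\zeta(0)=0$ and*

$$
\frac{d\zeta_i}{d\tau}=-\frac{\partial_i\mathcal V}{m_i}+\xi_i(\tau),
$$

*with $|\xi|\le1/Z$ on $[0,\tau_2]$. Then $|\zeta|\le Z$ on that interval, and for $1\le\tau_1\le\tau_2$,*

$$
|\zeta(\tau_2)-\zeta^*|\le P\Big[e^{-(\tau_2-\tau_1)/P}+\sup_{[\tau_1,\tau_2]}|\xi|+\sqrt\eta\Big]. \tag{16}
$$

*Proof.* Take $Z\ge\Gamma$, and write $P_0$ for powers of $S$ that do not depend on $\Gamma$. While $|y|\le1$, Eq. (14) and the equations for the banks give

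$$
|\dot y|\le P_0\big(\Gamma^{-3/4}+\Gamma^{1/4}|e|\big),\qquad\frac{d|e|}{d\tau}\le-\sqrt{\Gamma/2}\,|e|+P_0|\dot y|+\Gamma^{-1}.
$$

Initially $|e|\le P_0$. If $\Gamma$ is a large enough power of $S$, these inequalities imply

$$
|e|\le P_0\big(e^{-\sqrt\Gamma\tau/2}+\Gamma^{-5/4}\big).
$$

Integrating $\dot y$ gives $|y|\le P_0\Gamma^{-1/4}<1$ for $\tau\le1$. The estimates therefore hold up to $\tau=1$, at which time $\mathcal D\le P_0\Gamma|e|^2\le1$ and $\mathcal V+\eta\le E_1+2$.

After that, while $|y|\le Y$, Eq. (15) gives

$$
\frac{d\mathcal V}{d\tau}\le-\frac{|\nabla\mathcal V|^2}{2m}+\frac m2|\xi|^2\le-\frac{\mathcal V+\eta}P+P\big(|\xi|^2+\eta\big).
$$

For $Z$ large enough, $\mathcal V+\eta$ stays below $E_1+3$. So does $E$, and by (8) the vector $y$ never reaches the boundary of the ball. Grönwall's inequality from time $\tau_1$, together with (15), gives (16). We also have $|\zeta|\le P$ throughout, with a bound independent of $Z$, and we take $Z$ larger than this bound. ∎

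### D. Details of the finite-temperature computer

Represent $\zeta_i$ by a group of $R_i=Rm_i$ physical units $x_{ir}$. Write a bar for the average over a group, and identify $\zeta_i=\bar x_i/s$. The readout $y(x)$ consists of the $y$ components of this vector. We choose

$$
\gamma=\frac\epsilon\Lambda,\qquad s=\Big(\frac{\sqrt\nu}\gamma\Big)^{1/3},\qquad R=1+\Big\lceil\frac{2s^2}\nu\max\big(1,\max_i|K_{ii}|\big)\Big\rceil.
$$

The program of the computer is

$$
h_{ir}=\frac{s^3\beta_i(u)}{m_i},\qquad J_{ir,jr'}=\frac{s^2K_{ij}}{Rm_im_j}\ \ (i\ne j),\qquad J_{ir,ir'}=J_i\equiv\frac{s^2K_{ii}/m_i-\nu}{R_i-1}\ \ (r\ne r'). \tag{17}
$$

The assumption $\nu\le1/\epsilon$ implies $s^2\ge\nu$. It follows that

$$
J_i\le\frac\nu2,\qquad s^3\ge\Lambda,\qquad s^{-3}\le\gamma\le s^{-2},\qquad2\le Rs^4\gamma^2\le P. \tag{18}
$$

The number of units is $R\sum_im_i\le P\Lambda^{2/3}(\nu\epsilon)^{-2/3}$, as claimed.

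Averaging (1) over a group gives

$$
d\zeta_i=-\Big[\frac{\partial_i\mathcal V(\zeta)}{m_i}+\frac{I_i}{s^3}\Big]s^2dt+\frac{\sqrt2}{s\sqrt{R_i}}\,dB_i, \tag{19}
$$

where

$$
I_i=\overline{x_i^3}-\bar x_i^3=\overline{(x_i-\bar x_i)^2(x_i+2\bar x_i)}.
$$

The difference $\Delta=x-x'$ of two units in the same group obeys

$$
d\Delta=-k\Delta\,dt+2\,dB,\qquad k=\nu-J_i+x^2+xx'+x'^2\ge\tfrac12+\tfrac34x^2. \tag{20}
$$

The processes $B_i$ and $B$ are standard Brownian motions, and there are at most $M^2$ of them. We now show that the noise and the forces $I_i$ are small perturbations in the sense of Lemma 3.

*The noise.* Consider the event that all these Brownian motions satisfy

$$
|B(t)-B(t')|\le S\big(\sqrt{|t-t'|}+1/s\big)\qquad\text{for all }t,t'\in[0,t_{\rm f}].
$$

Take a time grid of spacing $s^{-2}$. Gaussian tail bounds for pairs of grid points, and the reflection principle within grid cells, show that the event fails with probability at most $CM^2(s^2t_{\rm f}+2)^2e^{-S^2/C}$. The prefactor is $e^{O(S)}$ and $\delta\ge e^{-S}$, so this probability is below $\delta$ for large $S_0$. From here on we work on this event.

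Define

$$
o_i(t)=\frac{\sqrt2}{s\sqrt{R_i}}\int_0^te^{-s^2(t-t')}dB_i(t').
$$

Integration by parts gives $|o_i|\le CS/(s^2\sqrt R)\le CS\gamma$. In the time variable $\tau=s^2t$, the vector $\tilde\zeta=\zeta-o$ obeys the equation of Lemma 3, with

$$
\xi_i=\frac{\partial_i\mathcal V(\tilde\zeta)-\partial_i\mathcal V(\tilde\zeta+o)}{m_i}+o_i-\frac{I_i}{s^3}.
$$

As long as $|\tilde\zeta|\le Z+1$, we therefore have

$$
|\xi|\le P\big(\gamma+|I|/s^3\big). \tag{21}
$$

*The spread within a group.* Suppose $k\ge k_0$ on $[t_1,t]$, and let $\rho>0$. Integrate (20) from the last time at which $|\Delta|\le\rho$, or from $t_1$ if there is no such time. The sign of $\Delta$ is fixed on that interval. Using $2S\sqrt\theta-k_0\rho\theta/2\le2S^2/(k_0\rho)$ for its length $\theta$, we obtain

$$
|\Delta(t)|\le\max\Big\{\rho,\ |\Delta(t_1)|-\tfrac12k_0\rho(t-t_1)\Big\}+\frac{2S^2}{k_0\rho}+\frac{2S}s. \tag{22}
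$$

We apply this inequality twice.

*First estimate.* Take $t_1=0$, $k_0=1/2$ and $\rho=S$. Then $|\Delta|\le7S$ on $[0,t_{\rm f}]$. While $|\tilde\zeta|\le Z+1$, this gives $|I|\le Ps$, and so $|\xi|\le P/s^2\le1/Z$ for large $\Lambda$. Lemma 3 then gives $|\tilde\zeta|\le Z$, so by continuity these bounds hold up to $t_{\rm f}$. Equation (16) with $\tau_1=1$ yields

$$
|\bar x_i-s\zeta_i^*|\le Ps\big(e^{-s^2/P}+s^{-2}+\sqrt\eta\big)\le P\qquad\text{for }t\ge t_{\rm f}/3.
$$

*Second estimate.* A group far from the origin is stiff, so its spread is smaller than the first estimate suggests. Put $X_i=1+s|\zeta_i^*|$. For $t\ge t_{\rm f}/3$, every unit of group $i$ lies within $P$ of $s\zeta_i^*$, and so $k\ge k_0=X_i^2/P$. Apply (22) with $t_1=t_{\rm f}/3$ and $\rho=P/X_i$, taking this power of $S$ large enough that $k_0\rho t_{\rm f}/6\ge7S$. We find $|\Delta|\le P/X_i$ for $t\ge2t_{\rm f}/3$.

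On this last interval $|I|\le P$, so (18) and (21) give $|\xi|\le P\gamma$. Equation (16) with $\tau_1=2s^2t_{\rm f}/3$ now gives

$$
|\zeta(t_{\rm f})-\zeta^*|\le P\big(e^{-s^2/P}+\gamma+\sqrt\eta\big)\le P\gamma=\frac{P\epsilon}\Lambda,
$$

where we used $e^{-s^2/P}\le Ps^{-3}$. Choosing $\Lambda\ge P$ proves Theorem 1(a). ∎

## III. Compiling a thermodynamic computer to classify images

Let the network be a classifier, and treat its class scores as neurons with the identity activation. The *margin* of an image is the difference between its two largest scores. If the margin exceeds $2\epsilon$ and the readout error is at most $\epsilon$, the computer and the network choose the same class. On any test set of admissible inputs, the expected single-run accuracy therefore satisfies

$$
\text{accuracy of computer}\ \ge\ \text{accuracy of network}-\delta-f_{2\epsilon}, \tag{23}
$$

where $f_{2\epsilon}$ is the fraction of images with margin at most $2\epsilon$.

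The 784–32–32–10 tanh teacher of Ref. [5] satisfies our assumptions. Barring exact ties, $f_{2\epsilon}$ vanishes on the MNIST test set once $\epsilon$ is small enough. The compiled computer then has that teacher's accuracy, reported as 97.3%, to within $\delta$. The trained computers reach 91.7% in one run [5] and 96.6% with eight runs averaged [6]. A more accurate teacher, for instance a convolutional one, gives a correspondingly more accurate computer. This comparison is not at equal size: the compiled computer has far more units than the 74 and 138 used in those works.

Theorem 1 also establishes the universality proposed in Ref. [4]. Networks with one tanh hidden layer and linear outputs approximate any continuous function uniformly on a compact set [17]. The computer (1)–(2) therefore does so too, with probability at least $1-\delta$ for each input, at any chosen observation time.

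Rectified-linear networks are covered at a higher cost. Replace each rectifier by a softplus and $c$ by $c/\epsilon'$, and call the new activations $\tilde A$. The two functions differ by at most $\ln2$, so the secant argument of Lemma 1 gives $|\epsilon'\tilde A-A|\le\epsilon'G\sqrt N\ln2$. The number of units and the heat are then polynomial in $S$ and $1/\epsilon$.

Finally, Ref. [5] suggested that better teacher trajectories might narrow the accuracy gap. Its own teacher cannot be copied exactly. The initial velocities of that teacher follow the activations, which are nonlinear in $u$, whereas the initial drift of any student is affine in $u$.

Suppose instead that the teacher trajectories are those of the compiled computer, with parameters $\theta^*$, and that the inputs are bounded and admissible. The mean Onsager-Machlup loss of a student with parameters $\theta$ exceeds its minimum by

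$$
\mathcal L(\theta)=\frac14\Big\langle\int_0^{t_{\rm f}}|\nabla V_\theta-\nabla V_{\theta^*}|^2dt\Big\rangle.
$$

This is a convex quadratic in $\theta$. Start at $\theta=0$ and take $n$ steps of exact gradient descent, with a rate $\alpha$ no larger than the inverse of the largest Hessian eigenvalue. Diagonalizing the Hessian shows that $\mathcal L\le|\theta^*|^2/(2\alpha n)$. By Girsanov's theorem, $\mathcal L$ is also the relative entropy of the two path distributions. Pinsker's inequality then bounds the student's failure probability, averaged over inputs, by $\delta+|\theta^*|/(2\sqrt{\alpha n})$. Thus the loss of Ref. [5] closes the gap when given a suitable teacher, although Eq. (17) makes the training unnecessary.

## IV. Energetic considerations

With the couplings (17), the potential (2) can be written as

$$
V(x)=Rs^4\big[\mathcal V(\zeta)-\mathcal V(0)\big]+\sum_{i,r}\big[U_i(x_{ir})-U_i(\bar x_i)\big], \tag{24}
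$$

where $U_i(x)=(\nu-J_i)x^2/2+x^4/4$. Each $U_i$ is convex, so the last sum is nonnegative. From (13),

$$
\mathcal V(\zeta)-\mathcal V(0)\ge|\zeta|^4/P-P|\zeta|^2-P|\zeta|\ge-P.
$$

Every trajectory therefore has $Q=-V(x(t_{\rm f}))\le PRs^4\le P\Lambda^2\epsilon^{-2}$. This proves Theorem 1(b). ∎

To see whether the exponent can be lowered, consider computers whose answer is correct in equilibrium. We allow equilibrium to be restricted to a set $\Omega$, so as to include metastable operation. The set must be closed, convex, symmetric about the origin and independent of the input, with nonempty interior. The choice $\Omega=\mathbb R^M$ gives ordinary equilibrium.

**Theorem 2.** *Consider any computer (2) with a scalar input $u\in[-1,1]$, and let $\pi_u\propto e^{-V}$ on $\Omega$. Let $A(u)$ have slope at least $g>0$. Suppose that some fixed function of $x$ lies within $\epsilon$ of $A(u)$ with $\pi_u$-probability at least $1-\delta$, for every $u$. Then, for every positive integer $q<g/(2\epsilon)$, the mean heat released in passing from $x=0$ to $\pi_u$ satisfies*

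$$
\max_{u=\pm1}\langle Q\rangle_u+\frac M2\ \ge\ \frac{q^2}2(1-2\delta)\ln\frac{1-\delta}\delta. \tag{25}
$$

*Proof.* Let $\mathcal Z(h)$ be the partition function on $\Omega$, and put $\Phi(u)=\ln[\mathcal Z(h(u))/\mathcal Z(0)]$. The function $\ln\mathcal Z$ is convex and even in $h$, so $0\le\Phi\le h\cdot\langle x\rangle$.

The divergence theorem gives $\int_\Omega\nabla\cdot(xe^{-V})\ge0$, because $\Omega$ is convex and contains the origin. Hence $\langle x\cdot\nabla V\rangle\le M$. Since $x\cdot\nabla V=2V+\frac12\sum_px_p^4+h\cdot x$, we obtain

$$
2\langle Q\rangle_u+M\ge\Phi(u). \tag{26}
$$

The readout distinguishes $\pi_u$ from $\pi_{u+1/q}$ with both error probabilities at most $\delta$. By the data-processing inequality, the relative entropy in either direction is at least $\lambda=(1-2\delta)\ln[(1-\delta)/\delta]$. The two relative entropies sum to $[\Phi'(u+1/q)-\Phi'(u)]/q$. Adding $q$ consecutive intervals gives $\Phi'(u)-\Phi'(u-1)\ge2\lambda q^2$ for $0\le u\le1$. Integrating over $u$,

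$$
\Phi(1)+\Phi(-1)\ge2\Phi(0)+2\lambda q^2\ge2\lambda q^2.
$$

Together with (26), this gives (25). ∎

Even the single neuron $A(u)=\tanh u$ thus requires either heat or a number of units of order $\epsilon^{-2}\ln(1/\delta)$. The link between distinguishability and dissipation is familiar from power-precision tradeoffs [18,19]. Equation (25) concerns a sudden start with fixed parameters, as in Refs. [5,6]. Time-dependent protocols can dissipate less [11,20].

It remains to check that the compiled computer belongs to the class covered by Theorem 2.

**Proposition.** *For $\Lambda$ a large enough power of $S$, the compiled computer has $|y-A|\le\epsilon$ with probability at least $1-\delta$ in equilibrium on $\Omega=\{x:|y(x)|\le Y\}$.*

*Proof.* In (24), integrate out the units of group $i$ at fixed mean. This leaves a free energy $\mathcal F_i(\bar x_i)$ with $\mathcal F_i'=R_i\langle I_i\rangle$, where the average is conditional on $\bar x_i$. Let $k=x^2+x\bar x_i+\bar x_i^2$ for a unit $x$ of the group. The virial identity at fixed mean reads

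$$
\Big\langle\overline{(x-\bar x_i)^2(\nu-J_i+k)}\Big\rangle=1-1/R_i.
$$

Since $|x+2\bar x_i|\le2\sqrt k\le\sqrt2\,(\frac12+k)$, it follows that $|\langle I_i\rangle|\le\sqrt2$.

The density of $\zeta$ is therefore proportional to $e^{-Rs^4\mathcal W}$, where $\mathcal W(\zeta^*)=0$ and $|\nabla(\mathcal W-\mathcal V)|\le P/s^3\le P\gamma$. Write $\ell=|\zeta-\zeta^*|$. By (15), $\mathcal W\ge\ell^2/P-\eta-P\gamma\ell$. For large $\Lambda$, this is at least $\ell^2/(2P)$ when $\ell\ge\epsilon$.

By (18), the region $\ell\ge\epsilon$ thus has weight at most $e^{-\Lambda^2/P}$. The ball $\ell\le e^{-S^2}$ has $Rs^4\mathcal W\le1$, and so has weight at least $e^{-P}$. The ratio is below $\delta$ for large $\Lambda$. ∎

Within this class, the least possible worst-case value of $\langle Q\rangle+M$ scales as $\epsilon^{-2}$, up to logarithms. The compiled computer attains this scaling at every depth, and it does so by the prescribed time.

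## V. Conclusions

We have shown that a trained feedforward network can be converted directly into a thermodynamic computer of the type studied in Refs. [4–6]. One run reproduces all the activations to precision $\epsilon$, with high probability, at a chosen time. Depth enters the cost only through the size and gain of the network. The heat scales as $\epsilon^{-2}$ up to logarithms, which matches our lower bound for computers that are correct in equilibrium.

These are statements about capability and scaling, and we report no simulations. The power of $S$ in Theorem 1 is large, and we have not tried to reduce it. At the precision needed for MNIST, our bound does not improve on the heat measured for the small trained computers of Refs. [5,6]. The gain can grow exponentially with depth if the layers amplify. We assume that the couplings are set exactly, and we count only the heat of relaxation, leaving out reset and readout.

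Two questions remain. One is whether numerically optimized banks can bring the construction to a practical size. The other is whether a computer whose answer is only transient can beat the exponent 2, a case that Theorem 2 does not cover.
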